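\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ds}{\displaystyle}

\title{A Short Proof of Existence and Uniqueness for\\
Infinite Horizon Mean Field Games on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ergodic mean field game system on a network, with general Kirchhoff
conditions and a local coupling that is bounded from below. Achdou, Dao, Ley and
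Tchou showed that it has a solution, which is unique when the coupling is strictly
increasing. We give a short, self-contained proof of their theorem. The linear
problems reduce to finite linear systems, and existence follows from one $L^1$
estimate and one application of Schaefer's fixed point theorem. The argument needs
neither coercivity nor growth conditions on the Hamiltonian, and it gives uniqueness
for all nondecreasing couplings.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Mean field games (MFGs) were introduced by Lasry and Lions \cite{LL} and by Huang,
Malham\'e and Caines \cite{HMC} to describe equilibria in large populations of
identical agents. When each agent minimizes a long time average cost, an equilibrium
solves a stationary system: a Hamilton-Jacobi-Bellman (HJB) equation for a value
function $v$ and an ergodic constant $\rho$, and a Fokker-Planck (FP) equation for
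the density $m$ of the population.

If the agents move on a network, their dynamics is a diffusion of the kind
constructed in \cite{FW,FS}, and both equations come with transmission conditions at
the vertices. Camilli and Marchi \cite{CM} studied the stationary system for those
conditions which make $m$ continuous. Achdou, Dao, Ley and Tchou \cite{ADLT} treated
general Kirchhoff conditions, under which $m$ has jumps, together with couplings that
are only continuous and bounded from below. Their results were extended to finite
horizon games in \cite{ADLT2}, and to sticky vertices by Berry and Camilli \cite{BC}.

The proof in \cite{ADLT} solves each equation separately before coupling them. The
linear problems are handled by inf-sup conditions, the Fredholm alternative and
maximum principles. Schauder's theorem is then applied three times, and three
approximations have to be removed: a truncation of the Hamiltonian, a discount
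factor, and a truncation of the coupling. The later work \cite{BC} relies on the FP
theory of \cite{ADLT} and also proceeds by vanishing discount.

The purpose of this note is to prove the main theorem of \cite{ADLT} directly. We
never solve the nonlinear HJB equation on its own. Instead, the Hamiltonian and the
coupling both go to the right hand side of the linear problem
\[
-\mu\,\partial^2v+\rho=f,\qquad f=F(m)-H(x,\partial v).
\]
Since the edges are one dimensional, $\|v\|_{C^1}\le C\|f\|_{L^1}$. Integrating the
equation against two invariant densities bounds $F(m)$ and $H(x,\partial v)$ in $L^1$
at once, and this is all that Schaefer's theorem requires. No approximation is
involved, and the growth of $H$ and $F$ is irrelevant.

Several ingredients come from earlier work. The two test densities, and the separate
treatment of large and small values of $m$, appear in \cite[Section 4]{ADLT}, where
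they serve to remove the truncation of $F$. Gradient bounds are deduced from $L^1$
bounds on $\partial^2v$ in both \cite{CM} and \cite{ADLT}, and \cite[Section
2.1]{ADLT} reduces a homogeneous linear problem to a finite system. The constancy of
the flux is the basis of the study of one dimensional MFGs in \cite{GNP}. The link
between invariant measures on networks and finite Markov chains is classical; see
\cite{ACG} for explicit formulas. Schaefer's theorem is a familiar tool for MFGs (see
for instance \cite{Sar}), and our uniqueness proof is a variant of the monotonicity
argument of \cite{LL}. What is new here is the fixed point scheme, in which the $L^1$
estimate alone gives existence.

The rest of Section~\ref{sec:intro} fixes the notation and states the theorem.
Section~\ref{sec:linear} contains three elementary lemmas on linear problems, and the
theorem is proved in Section~\ref{sec:proof}. No result of the papers above is used
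in the proofs.

\subsection{Networks and function spaces}

\subsubsection{The geometry}

The network $\Gamma\subset\R^n$ is a connected union of finitely many segments
$\Gamma_\alpha$, $\alpha\in\cA$, called edges. Their endpoints form the set of
vertices $\cV=\{\nu_i: i\in I\}$. Two distinct edges are disjoint or meet in exactly
one common endpoint. We write $\cA_i=\{\alpha\in\cA:\nu_i\in\Gamma_\alpha\}$; vertices
with $\sharp\cA_i=1$ are allowed and need no special treatment. Each edge is oriented
arbitrarily and identified with $[0,\ell_\alpha]$ by arclength, and
$|\Gamma|=\sum_\alpha\ell_\alpha$. For $\alpha\in\cA_i$, we set $n_{i\alpha}=-1$ if
$\Gamma_\alpha$ starts at $\nu_i$, and $n_{i\alpha}=1$ if it ends there.

\subsubsection{Function spaces}

Let $PC(\Gamma)$ be the Banach space of families $f=(f_\alpha)_{\alpha\in\cA}$ with
$f_\alpha\in C([0,\ell_\alpha])$, under the sup norm $\|\cdot\|_\infty$. We write
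$f_\alpha(\nu_i)$ for the value of $f_\alpha$ at the endpoint corresponding to
$\nu_i$, and we call $f$ positive if $f_\alpha>0$ on $[0,\ell_\alpha]$ for all
$\alpha$. The derivative $\partial$ is taken edge by edge, and
$\int_\Gamma f=\sum_\alpha\int_0^{\ell_\alpha}f_\alpha$.

The spaces $C^k(\Gamma)$, $C^{2,1}(\Gamma)$ and $H^1(\Gamma)$ consist of the
\emph{continuous} functions $u$ on $\Gamma$ such that every $u_\alpha$ is,
respectively, of class $C^k$, $C^{2,1}$ or $H^1$ on $[0,\ell_\alpha]$. They carry
their natural norms. The outward derivative at a vertex is
$\partial_\alpha u(\nu_i)=n_{i\alpha}\,\partial u_\alpha(\nu_i)$.

\subsection{The MFG system on $\Gamma$}

Fix positive numbers $\mu_\alpha$ ($\alpha\in\cA$) and $\gamma_{i\alpha}$
($i\in I$, $\alpha\in\cA_i$), and let $\mu$ be the function equal to $\mu_\alpha$ on
$\Gamma_\alpha$. Given a Hamiltonian $H=(H_\alpha)_{\alpha\in\cA}$ and a coupling $F$,
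the system derived in \cite[Section 1.3]{ADLT} is
\begin{equation}\label{eq:MFG}
\begin{cases}
-\mu\,\partial^2v+H(x,\partial v)+\rho=F(m) & \text{in }\Gamma\setminus\cV,\\[2pt]
\partial\bigl(\mu\,\partial m+m\,\partial_pH(x,\partial v)\bigr)=0
   & \text{in }\Gamma\setminus\cV,\\[2pt]
\ds\sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\,\partial_\alpha v(\nu_i)=0,
   & i\in I,\\[2pt]
\ds\sum_{\alpha\in\cA_i}n_{i\alpha}
   \bigl(\mu\,\partial m+m\,\partial_pH(x,\partial v)\bigr)_\alpha(\nu_i)=0,
   & i\in I,\\[2pt]
v_\alpha(\nu_i)=v_\beta(\nu_i),\quad
\dfrac{m_\alpha(\nu_i)}{\gamma_{i\alpha}}=\dfrac{m_\beta(\nu_i)}{\gamma_{i\beta}},
   & i\in I,\ \alpha,\beta\in\cA_i,\\[8pt]
\ds\int_\Gamma v=0,\qquad\int_\Gamma m=1,\qquad m\ge0.
\end{cases}
\end{equation}

\subsection{Assumptions and main results}

\subsubsection{Assumptions}

We suppose throughout that
\begin{align}
&H_\alpha\in C^1([0,\ell_\alpha]\times\R)\text{ is convex in $p$ and bounded from
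below, for all }\alpha\in\cA,\label{eq:H}\\
&F\in C([0,+\infty);\R)\text{ is bounded from below.}\label{eq:F}
\end{align}

\begin{rem}\label{rem:assumptions}
The hypotheses of \cite{ADLT} are \eqref{eq:H}, \eqref{eq:F}, the normalization
$\sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha=1$, and the bounds
$H\ge C_0|p|^q-C_1$ and $|\partial_pH|\le C_2(|p|^{q-1}+1)$ for some $q\in(1,2]$ and
positive constants $C_0,C_1,C_2$. We shall use neither the normalization nor these
bounds.
\end{rem}

\subsubsection{Function spaces related to the Kirchhoff conditions}

The value function and the density will belong respectively to
\begin{align*}
D&=\Bigl\{u\in C^2(\Gamma):\ \sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\,
\partial_\alpha u(\nu_i)=0\text{ for all }i\in I\Bigr\},\\
\cW&=\Bigl\{m\in\prod_{\alpha\in\cA}C^1([0,\ell_\alpha]):\ \text{for some }z\in\R^I,\
m_\alpha(\nu_i)=\gamma_{i\alpha}z_i\text{ for all }i\in I,\ \alpha\in\cA_i\Bigr\}.
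\end{align*}
For a drift $b\in PC(\Gamma)$, the FP equation for $m\in\cW$ is understood in the
weak form
\begin{equation}\label{eq:FP}
\int_\Gamma(\mu\,\partial m+bm)\,\partial u=0\qquad\text{for all }u\in H^1(\Gamma).
\end{equation}
Let $J=\mu\,\partial m+bm$ be the flux. Taking first $u$ supported inside one edge,
and then $u$ arbitrary, one sees that \eqref{eq:FP} is equivalent to
\begin{equation}\label{eq:flux}
\text{each $J_\alpha$ is constant,}\qquad\text{and}\qquad
\sum_{\alpha\in\cA_i}n_{i\alpha}J_\alpha=0\quad\text{for all }i\in I.
\end{equation}
For $b=\partial_pH(x,\partial v)$, these are the second and fourth lines of
\eqref{eq:MFG}.

\subsubsection{Main result}

\begin{defn}
A solution of \eqref{eq:MFG} is a triple $(v,m,\rho)\in D\times\cW\times\R$ which
satisfies the first and last lines of \eqref{eq:MFG} pointwise, and \eqref{eq:FP}
with $b=\partial_pH(x,\partial v)$.
\end{defn}

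This is the notion of solution of \cite{ADLT}.\footnote{In the arXiv version of
\cite{ADLT}, the display in the definition has $\partial(bm)\,u$ in place of
$bm\,\partial u$. This is a misprint: the formulation used in Sections 2.3 and 4 of
that paper is \eqref{eq:FP}.} By Remark~\ref{rem:assumptions}, the following
statement contains the main theorem of that paper.

\begin{thm}\label{thm:main}
Under \eqref{eq:H} and \eqref{eq:F}, system \eqref{eq:MFG} has a solution
$(v,m,\rho)\in C^2(\Gamma)\times\cW\times\R$. If $F$ is locally Lipschitz continuous,
then $v\in C^{2,1}(\Gamma)$. If $F$ is nondecreasing, in particular if it is strictly
increasing, then there is only one solution.
\end{thm}

\section{Preliminary: Three linear boundary value problems}\label{sec:linear}

\subsection{The Fokker-Planck equation}

\begin{lem}\label{lem:FP}
For each $b\in PC(\Gamma)$, there is exactly one $m\in\cW$ satisfying \eqref{eq:FP}
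and $\int_\Gamma m=1$. This function, denoted by $m[b]$, is positive. The map
$b\mapsto m[b]$ from $PC(\Gamma)$ to $PC(\Gamma)$ is continuous, and bounded on
bounded sets.
\end{lem}

\begin{proof}
\emph{Step 1: Reduction to the vertices.} For $y\in[0,\ell_\alpha]$, put
\[
E_\alpha(y)=\exp\Bigl(\frac1{\mu_\alpha}\int_0^yb_\alpha\Bigr),\qquad
\theta_\alpha(y)=\frac{\int_0^yE_\alpha}{\int_0^{\ell_\alpha}E_\alpha}.
\]
Since $\mu\,\partial(Em)=EJ$, the flux $J_\alpha$ is constant if and only if
$E_\alpha m_\alpha$ is an affine function of $\theta_\alpha$. The elements of $\cW$
with constant flux on each edge are therefore parametrized by $z\in\R^I$: if
$\Gamma_\alpha$ goes from $\nu_i$ to $\nu_j$, then
\begin{equation}\label{eq:m}
E_\alpha m_\alpha=(1-\theta_\alpha)\,E_\alpha(\nu_i)\gamma_{i\alpha}z_i
+\theta_\alpha\,E_\alpha(\nu_j)\gamma_{j\alpha}z_j .
\end{equation}
When $\nu_i$ and $\nu_j$ are the two endpoints of an edge $\Gamma_\alpha$, in either
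order, set
$a_{ij}=\mu_\alpha\gamma_{i\alpha}E_\alpha(\nu_i)\big/\int_0^{\ell_\alpha}E_\alpha>0$.
For all other pairs, set $a_{ij}=0$. Differentiating \eqref{eq:m} gives
$n_{i\alpha}J_\alpha=a_{ij}z_i-a_{ji}z_j$ for both orientations of $\Gamma_\alpha$, so
\eqref{eq:flux} becomes
\begin{equation}\label{eq:chain}
z_i\sum_ja_{ij}=\sum_ja_{ji}z_j,\qquad i\in I.
\end{equation}

\emph{Step 2: Solution of \eqref{eq:chain}.} This is the equation for the invariant
measure of an irreducible finite Markov chain, and we recall the usual argument. The
sum of the equations is trivial, so there are nonzero solutions. Any such $z$
satisfies $|z_i|\sum_ja_{ij}\le\sum_ja_{ji}|z_j|$ for all $i$. The two sides have the
same sum over $i$, hence they are equal, and $(|z_i|)_{i\in I}$ is also a solution.
If $z_i=0$, this equality forces $z_j=0$ at all neighbors of $\nu_i$, and then $z=0$
by connectedness. Thus no coordinate of a nonzero solution vanishes. It follows that
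the solutions form a line, spanned by a positive vector. The corresponding function
\eqref{eq:m} is positive, and exactly one of its multiples has integral $1$.

\emph{Step 3: Dependence on $b$.} The construction above involves $b$ only through
$E$, and it makes sense for every positive $E\in PC(\Gamma)$. The coefficients
$a_{ij}$ are continuous in $E$. So is the solution of \eqref{eq:chain} with
$\sum_iz_i=1$, because it is unique and lies in a compact simplex. By \eqref{eq:m},
the normalized function $m$ is continuous in $E$. Finally, $b\mapsto E$ is
continuous, and by the Arzel\`a-Ascoli theorem it sends each bounded set into a
compact set of positive functions. Both assertions follow.
\end{proof}

\subsection{The dual Kolmogorov equation}

For $b\in PC(\Gamma)$ and $u\in D$, set $\cL_bu=-\mu\,\partial^2u+b\,\partial u$.

\begin{lem}\label{lem:dual}
For all $b\in PC(\Gamma)$ and $u\in D$,
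\begin{equation}\label{eq:dual}
\int_\Gamma(\cL_bu)\,m[b]=0.
\end{equation}
Moreover, if $\cL_bu+\rho=0$ for some $\rho\in\R$, then $\rho=0$ and $u$ is constant.
\end{lem}

\begin{proof}
Let $m=m[b]$, with $m_\alpha(\nu_i)=\gamma_{i\alpha}z_i$. Integration by parts on
each edge gives
\[
\int_\Gamma(\cL_bu)\,m=\int_\Gamma(\mu\,\partial m+bm)\,\partial u
-\sum_{i\in I}z_i\sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\,
\partial_\alpha u(\nu_i)=0 .
\]
If $\cL_bu+\rho=0$, then \eqref{eq:dual} yields $\rho=0$. The function $u^2$ also
belongs to $D$, and
$\cL_b(u^2)=2u\,\cL_bu-2\mu|\partial u|^2=-2\mu|\partial u|^2$. Applying
\eqref{eq:dual} to $u^2$, we get $\int_\Gamma\mu|\partial u|^2m=0$. Since $m$ is
positive and $\Gamma$ is connected, $u$ is constant.
\end{proof}

\subsection{The linear ergodic problem}

\begin{lem}\label{lem:poisson}
For each $f\in PC(\Gamma)$, there is exactly one pair $(v,\rho)\in D\times\R$ such
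that
\begin{equation}\label{eq:poisson}
-\mu\,\partial^2v+\rho=f,\qquad\int_\Gamma v=0.
\end{equation}
The map $S:f\mapsto v$ is linear and, with $C$ independent of $f$,
\begin{equation}\label{eq:S}
\|Sf\|_{C^1(\Gamma)}\le C\|f\|_{L^1(\Gamma)},\qquad
\|Sf\|_{C^2(\Gamma)}\le C\|f\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
On $\Gamma_\alpha$, the general solution of the differential equation is
\[
v_\alpha(y)=c_\alpha+d_\alpha y+\frac{\rho\,y^2}{2\mu_\alpha}
-\frac1{\mu_\alpha}\int_0^y(y-s)f_\alpha(s)\,ds .
\]
The last term and its first derivative are bounded by $C\|f\|_{L^1(\Gamma)}$.
Continuity and the Kirchhoff condition at $\nu_i$ amount to $\sharp\cA_i$ linear
equations. Together with $\int_\Gamma v=0$, this makes $2\,\sharp\cA+1$ equations for
the $2\,\sharp\cA+1$ unknowns $c_\alpha,d_\alpha,\rho$. The matrix of this system does
not depend on $f$, and its right hand side is linear in $f$ and bounded by
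$C\|f\|_{L^1(\Gamma)}$. When $f=0$, Lemma~\ref{lem:dual} with $b=0$ shows that
$\rho=0$ and $v=0$, so the matrix is invertible. This proves existence, uniqueness and
$\|v\|_{C^1(\Gamma)}+|\rho|\le C\|f\|_{L^1(\Gamma)}$. The second estimate in
\eqref{eq:S} then follows from $\mu\,\partial^2v=\rho-f$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use Schaefer's fixed point theorem (\cite{Sch}; see \cite[Theorem 11.3]{GT}):
\emph{let $X$ be a Banach space, and let $T:X\to X$ be continuous and map bounded sets
to relatively compact sets. If the set of all $v\in X$ such that $v=tT(v)$ for some
$t\in[0,1]$ is bounded, then $T$ has a fixed point.}

\begin{proof}[Proof of existence and regularity in Theorem~\ref{thm:main}]
Adding the same constant to $H$ and $F$ does not change \eqref{eq:MFG}, so we may
assume that $H\ge0$ and $F\ge0$.

\emph{Step 1: The map $T$.} For $v\in C^1(\Gamma)$, define in turn
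\begin{equation}\label{eq:T}
b=\partial_pH(x,\partial v),\qquad m=m[b],\qquad
f=F(m)-H(x,\partial v),\qquad T(v)=Sf .
\end{equation}
By Lemma~\ref{lem:FP} and the continuity of $H$, $\partial_pH$ and $F$, the map
$v\mapsto f$ from $C^1(\Gamma)$ to $PC(\Gamma)$ is continuous, and bounded on bounded
sets. By \eqref{eq:S}, the map $T:C^1(\Gamma)\to C^1(\Gamma)$ is continuous and sends
bounded sets to bounded subsets of $C^2(\Gamma)$, which are relatively compact in
$C^1(\Gamma)$. If $v=T(v)$ and $\rho$ is the constant in \eqref{eq:poisson}, then
$(v,m,\rho)$ solves \eqref{eq:MFG}.

\emph{Step 2: The a priori estimate.} Suppose that $v=tT(v)$ with $t\in[0,1]$, and
keep the notation \eqref{eq:T}. Then $v=S(tf)\in D$ and, for some $\rho\in\R$,
\[
-\mu\,\partial^2v+\rho=tf .
\]
Let $w=m[0]$, a positive function which depends on neither $v$ nor $t$. We integrate
the equation against $w$ and against $m$. By \eqref{eq:dual},
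\[
\rho=t\int_\Gamma fw,\qquad\qquad
\rho=t\int_\Gamma fm+\int_\Gamma b\,\partial v\;m .
\]
Eliminating $\rho$, we obtain
\begin{equation}\label{eq:key}
t\int_\Gamma F(m)(m-w)+t\int_\Gamma H(x,\partial v)\,w
=\int_\Gamma\bigl(tH(x,\partial v)-b\,\partial v\bigr)\,m .
\end{equation}
Since $H$ is nonnegative and convex in $p$,
\[
tH(x,\partial v)-b\,\partial v
\le H(x,\partial v)-\partial_pH(x,\partial v)\,\partial v\le H(x,0),
\]
so the right hand side of \eqref{eq:key} is at most $\|H(\cdot,0)\|_\infty$. To treat
the left hand side, put $R=1+\|w\|_\infty$ and $K=R\max_{[0,R]}F$. The quantity
$F(m)(m-w-1)$ is nonnegative where $m\ge R$, and is at least $-K$ where $m<R$. Hence
\begin{equation}\label{eq:pointwise}
F(m)(m-w)\ge F(m)-K\qquad\text{on }\Gamma,
\end{equation}
and \eqref{eq:key} gives
\[
t\int_\Gamma F(m)+t\,(\min w)\int_\Gamma H(x,\partial v)
\le\|H(\cdot,0)\|_\infty+K|\Gamma| .
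\]
As $|f|\le F(m)+H(x,\partial v)$, the first estimate in \eqref{eq:S} yields
\[
\|v\|_{C^1(\Gamma)}\le C\|tf\|_{L^1(\Gamma)}
\le C\,\frac{\|H(\cdot,0)\|_\infty+K|\Gamma|}{\min\{1,\min w\}} .
\]
This bound is independent of $v$ and $t$. By Schaefer's theorem, $T$ has a fixed
point, and \eqref{eq:MFG} has a solution.

\emph{Step 3: Regularity.} For any solution, $\partial v$ and $m$ are $C^1$ on each
closed edge. If $F$ is locally Lipschitz continuous, then
$\mu\,\partial^2v=H(x,\partial v)+\rho-F(m)$ is Lipschitz continuous on each edge,
that is, $v\in C^{2,1}(\Gamma)$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}]
Let $F$ be nondecreasing, and let $(v_k,m_k,\rho_k)$, $k=1,2$, be solutions. Set
$b_k=\partial_pH(x,\partial v_k)$. By Lemma~\ref{lem:FP}, $m_k=m[b_k]$ is positive.
Write $\bar v=v_1-v_2\in D$, $\bar\rho=\rho_1-\rho_2$ and $\bar F=F(m_1)-F(m_2)$. By
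convexity, the functions
\[
r_1=H(x,\partial v_2)-H(x,\partial v_1)+b_1\,\partial\bar v,\qquad
r_2=H(x,\partial v_1)-H(x,\partial v_2)-b_2\,\partial\bar v
\]
are nonnegative. The difference of the two HJB equations can be written in either of
the forms
\begin{equation}\label{eq:difference}
\cL_{b_1}\bar v+\bar\rho=\bar F+r_1,\qquad\qquad
\cL_{b_2}\bar v+\bar\rho=\bar F-r_2 .
\end{equation}
Integrate the first against $m_1$ and the second against $m_2$, use \eqref{eq:dual},
and subtract:
\[
\int_\Gamma\bar F\,(m_1-m_2)+\int_\Gamma r_1m_1+\int_\Gamma r_2m_2=0 .
\]
The three integrands are nonnegative and continuous on each edge, so they vanish
identically. Thus $r_1=0$. Also $\bar F=0$, because $\bar F$ vanishes wherever
$m_1=m_2$. Now \eqref{eq:difference} reads $\cL_{b_1}\bar v+\bar\rho=0$, and
Lemma~\ref{lem:dual} shows that $\bar\rho=0$ and that $\bar v$ is constant. Since
$\int_\Gamma\bar v=0$, we have $v_1=v_2$. Therefore $b_1=b_2$ and $m_1=m_2$.
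\end{proof}

\begin{rem}
The existence proof also covers the bounded nonlocal couplings mentioned in
\cite{ADLT}. Replace $F(m)$ by $V[m]$, where $V$ is a continuous map from
$\{m\in PC(\Gamma):m\ge0,\ \int_\Gamma m=1\}$ into a bounded subset of $PC(\Gamma)$.
After adding a constant, $0\le V[m]\le M$ for all $m$. Then \eqref{eq:pointwise}
holds with $K=RM$, and Steps 1 and 2 are otherwise unchanged.
\end{rem}

\end{document}
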